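\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\E}{\mathrm{E}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\Exp}{\mathrm{Exp}}

\begin{document}

\title[A static proof of the Poisson surface limit]{Random transpositions on random regular graphs: a static proof of the Poisson surface limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The union of $d$ independent uniform permutations is a random $2d$-regular multigraph. Ganguly and Pal let this graph grow by Chinese restaurant processes and move by random transpositions, and they described the limit of its cycle counts by Poisson random surfaces. We give a short proof of this limit theorem, with convergence in total variation. Splitting each vertex in two turns the history of the graph into a single static graph, whose cycles are counted by the method of moments. The proof shows that the original statement needs a correction when $d\ge2$, because some vertices of a cycle change their place in the deletion order while the cycle lives. We prove the corrected statement for the original model, and the original statement for a variant of the model. The eigenvalue and Gaussian limit theorems follow. The final dynamics on the Gaussian free field is unchanged.
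\end{abstract}

\maketitle

\section{Introduction}

We first describe the model and the argument informally. Take $d$ independent uniform permutations $\pi_1,\dots,\pi_d$ of $[n]=\{1,\dots,n\}$ and join each point to its $d$ images. Ganguly and Pal \cite{GP} let this regular multigraph vary in two directions. In \emph{dimension}, vertices are inserted or deleted by the Chinese restaurant process. In \emph{time}, all $d$ permutations are multiplied by the same random transpositions. Their main theorem says that the numbers of short cycles converge, as functions of both parameters, to a Poisson field. It leads to limits for linear eigenvalue statistics and, as $d\to\infty$, to a stationary dynamics on the Gaussian free field.

Their proof follows the cycles as they are born and die. Ours removes time from the problem. Split each vertex into an entrance and an exit. The permutations send exits to entrances and never change. The transpositions change only which entrance is glued to which exit. Draw a link between every two halves that are ever glued. A cycle that exists at some time is then a cycle of one fixed graph, and it lives as long as all its links are in use. We count the cycles of this fixed graph by factorial moments. The birth rates and lifetimes come from superposing Poisson processes. A first moment estimate handles the lower dimensions, for cycles and eigenvalues at once.

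This picture also shows that the limit stated in \cite{GP} has to be amended. Let $\sigma_s$ be the product of the transpositions up to time $s$, and suppose that $\pi_1(x)=\pi_2(x)=y$. At every time $s$ there is a double edge from $x$ to $\sigma_s(y)$. The deletion order is transported by $\sigma_s$. Hence the head $\sigma_s(y)$ always has the same place in that order, but the tail $x$ gets a new place whenever a transposition involves it. So the dimension at which this cycle disappears changes with $s$, whereas in the limit of \cite{GP} it does not. One can amend either the limit or the deletion rule, and the same proof covers both choices.

\subsection{Formal description of the model}

Let $(M_t)_{t\ge0}$ start at $0$ and jump from $n$ to $n+1$ at rate $n+1$. Fix $T>0$. Given $M_T=n$, take independent uniform permutations $\pi_1,\dots,\pi_d$ of $[n]$. Independently, start from $\sigma_0=\mathrm{id}$ and multiply $\sigma_s$ on the left by each transposition at rate $2/(n-1)$. Each point is thus involved in transpositions at rate $2$. For every $x$ and $i$, the graph $G(T,s)$ has an edge $x\to\sigma_s(\pi_i(x))$ labeled $\pi_i$. For $t\le T$, the graph $G(t,s)$ is formed in the same way after erasing the points outside $\sigma_s([M_t])$ from the cycle notation of each $\sigma_s\pi_i$. This is the model of \cite{GP}.

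We encode the deletions by clocks. Given $M_T=n$, the jump times $t_1<\dots<t_n$ of $M$ have density proportional to
\[
\prod_{i=1}^{n+1}e^{-i(t_i-t_{i-1})}=e^{-(n+1)T}\prod_{i=1}^ne^{t_i},\qquad t_0=0,\quad t_{n+1}=T.
\]
After a uniform relabeling of $[n]$, the numbers $T-t_i$ therefore become i.i.d.\ \emph{clocks} $\xi_1,\dots,\xi_n$. They are independent of the $\pi_i$ and of $\sigma$, and their law is $\Exp(1)$ conditioned to be at most $T$. For $t\le 0$,
\begin{equation}\label{eq:clock}
x\in G(T+t,s)\quad\Longleftrightarrow\quad \xi_x(s)\ge -t,\qquad\text{where }\ \xi_x(s):=\xi_{\sigma_s^{-1}(x)}.
\end{equation}

In the variant, which we call the \emph{frozen model}, each $x$ has a second independent clock $\xi'_x$ with the same law. We use $\xi_x'$ in place of $\xi_x(s)$ in \eqref{eq:clock} whenever some shortest cycle of $G(T,s)$ through $x$ has two edges directed out of $x$. At any fixed time the clocks in use are still i.i.d.\ and independent of the graph. So each process $G(\cdot,s)$ has the same law as before, and $G(T,\cdot)$ is unchanged. Only the coupling of the deletions at different times is altered; in particular, the number of vertices of $G(t,s)$ may now depend on $s$.

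\subsection{Notation and definitions}

Fix $T_0,S_0>0$ and put $R=[-T_0,0]\times[0,S_0]$. Write $(n)_m=n(n-1)\cdots(n-m+1)$.

We use the notation for words from \cite{JP,GP}. A walk reads the letter $\pi_i$ or $\pi_i^{-1}$ when it crosses an edge labeled $\pi_i$ forwards or backwards. It is \emph{non-backtracking} if no letter is followed by its inverse. Let $\Ww_k$ be the set of cyclically reduced words of length $k$, and let $a(d,k)=|\Ww_k|$. A closed walk with a cyclically reduced word is \emph{cyclically non-backtracking} (a CNBW). A \emph{cycle} is a CNBW with distinct vertices, taken up to starting point and direction. Its word belongs to the set $\Ww'$ of cyclically reduced words modulo rotation and inversion. A class $w$ of length $|w|=k$ has $2k/h(w)$ representatives, where $h(w)$ is the largest $h$ for which $w$ is an $h$th power. Let $C_w(t,s)$ be the number of cycles of $G(t,s)$ with word $w$.

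A word $w\in\Ww_k$ has $k$ \emph{corners}. The $i$th lies between $w_i$ and $w_{i+1}$, with indices modulo $k$. It is a \emph{sink} if these letters have signs $(+,-)$, a \emph{source} if they have signs $(-,+)$, and a \emph{passage} if the signs agree. Let $b(w)$ be the number of passages. Sources and sinks alternate, so there are $(k-b(w))/2$ of each.

A \emph{profile} is a right-continuous step function $\phi\colon[0,S_0]\to(0,\infty)\cup\{\dagger\}$. It records the clock at a corner, with $\dagger$ meaning that the corner is broken. A \emph{marked word} $\alpha=(w;\phi_1,\dots,\phi_k)$ is a word $w\in\Ww_k$ with a profile at each corner. At the point $(t,s)$, call corner $i$ \emph{removed} if $\phi_i(s)<-t$. The \emph{state} $\alpha(t,s)$ is a cemetery $\Delta$ if some $\phi_i(s)=\dagger$, if a removed corner separates different letters, or if all corners are removed. Otherwise $\alpha(t,s)\in\Ww'$ is obtained from $w$ by merging the two equal letters at each removed corner.

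\begin{defn}[The limiting field]\label{def:limit}
Cut $[0,S_0]$ into intervals by a Poisson process of rate $2$, and give the intervals independent $\Exp(1)$ values. Call the resulting step function $\rho$ a \emph{refresh path}. We attach a finite measure on profiles to each type of corner:
\begin{enumerate}[(i)]
\item to a source, the law of $\rho$;
\item to a sink, the law of the constant function $\rho(0)$;
\item to a passage, the mean measure of the random set of profiles that equal $\rho$ on one of its intervals and $\dagger$ elsewhere.
\end{enumerate}
Write $\nu_{w,i}$ for the measure attached to corner $i$ of $w$. Let $\chi$ be a Poisson process of marked words with intensity
\begin{equation}\label{eq:mu}
\mu=\sum_{k\ge1}\frac1{2k}\sum_{w\in\Ww_k}\delta_w\otimes\nu_{w,1}\otimes\dots\otimes\nu_{w,k},
\end{equation}
and set $N_w(t,s)=\#\{\alpha\in\chi:\alpha(t,s)=w\}$ for $w\in\Ww'$. The \emph{frozen field} $N^*$ is defined in the same way, except that sources also receive the measure in (ii).
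\end{defn}

These laws are consistent as $S_0$ varies, so both fields are defined for all $t\le0$ and $s\ge0$.

\section{Main results}

The five theorems below are numbered like their counterparts in \cite{GP}. The first is the main one.

\begin{thm}\label{thm:main}
Fix $d,K\in\NN$ and $T_0,S_0>0$. As $T\to\infty$, the field
\[
\big(C_w(T+t,s):\ (t,s)\in R,\ |w|\le K\big)
\]
converges in total variation to $\big(N_w(t,s):(t,s)\in R,\ |w|\le K\big)$. In the frozen model the same holds with $N^*$ in place of $N$. In particular, the counts of all words converge jointly and weakly in the product of the two-parameter Skorokhod topologies of \cite{Neu}.
\end{thm}

The limit asserted in \cite[Theorem 1]{GP} is $N^*$ (Lemma \ref{lem:ident}). For $d=1$ there are no sources, and $N=N^*$. For every $d$ the two fields have the same law on the line $t=0$ and on each line of constant $s$. For $d\ge2$ their joint laws differ (Remark \ref{rmk:differ}), so that theorem cannot hold exactly as stated.

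The remaining results hold for both models, with $N^*$ replacing $N$ in the frozen one. Given two points $(t_1,s_1)$ and $(t_2,s_2)$, put
\[
p=e^{\max(t_1,t_2)},\qquad z=e^{-2|s_1-s_2|},\qquad
\kappa=\begin{cases}1-(1-p)(1-z)&\text{for }N,\\ 1&\text{for }N^*.\end{cases}
\]
Let $N_k=\sum_{|w|=k}N_w$ and $X_k=(2d-1)^{-k/2}\big(2kN_k-a(d,k)\big)$.

\begin{thm}\label{thm:gauss}
As $d\to\infty$, the fields $(X_k)_{k\ge1}$ converge weakly on compact rectangles to independent continuous centered Gaussian fields $(U_k)_{k\ge1}$ with
\begin{equation}\label{eq:covU}
\Cov\big(U_k(t_1,s_1),U_k(t_2,s_2)\big)=2k\,e^{-k|t_1-t_2|}\Big(\frac{pz}{1-z+pz}\Big)^k\,\E\Big[\Big(\frac{\sqrt\kappa}{z}\Big)^{\tau}\Big].
\end{equation}
Here $\tau$ is the number of sign changes in a cyclic sequence of $k$ independent fair signs.
\end{thm}

With $\kappa=1$ this is the covariance in \cite{GP}. The factor $\kappa$ disappears when time is slowed down.

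\begin{thm}\label{thm:slow}
As $\e\downarrow0$, the fields $U_k(u+\log\e,\,\e v/2)$ converge weakly on compact subrectangles of $\rr\times[0,\infty)$ to independent continuous centered Gaussian fields $G_k$ with
\[
\Cov\big(G_k(u_1,v_1),G_k(u_2,v_2)\big)=2k\left(\frac{e^{-|u_1-u_2|}}{1+|v_1-v_2|e^{-\max(u_1,u_2)}}\right)^k .
\]
\end{thm}

We turn to eigenvalues. For a $2d$-regular graph $G$, let $\lambda_i$ be its adjacency eigenvalues divided by $2\sqrt{2d-1}$. For a polynomial $f$, let $\tr f(G)=\sum_i(f(\lambda_i)-a_0)$, where the constant $a_0=a_0(f)$ is specified in Section \ref{sec:eig}.

\begin{thm}\label{thm:eig}
There are polynomials $f_k$ of degree $k$, depending on $d$, such that for every $K$ the field $\big(\tr f_k(G(T+t,s)):(t,s)\in R,\ 1\le k\le K\big)$ converges in total variation to $(N_k)_{k\le K}$ on $R$ as $T\to\infty$. Consequently, for every polynomial $f$, the field $\tr f(G(T+t,s))$ converges to a linear combination of the $N_k$, which we denote by $\tr f(G(\infty+t,s))$.
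\end{thm}

\begin{thm}\label{thm:cheb}
Let $T_k$, $k\ge1$, be the Chebyshev polynomials of the first kind. As $d\to\infty$, the fields $\tr T_k(G(\infty+t,s))-\E\tr T_k(G(\infty+t,s))$ converge jointly and weakly to $(U_k/2)_{k\ge1}$.
\end{thm}

\subsection{Existing literature and comparison of the proofs}

The model and the form of all five theorems are due to Ganguly and Pal. We refer throughout to their 2014 arXiv text and have not compared it with the journal version. They build on the limit at a single time, due to Johnson and Pal \cite{JP}, and on the results for a single graph in \cite{DJPP}. For the connection with the Gaussian free field see \cite{JP,Joh}. The covariance in Theorem \ref{thm:slow} is compared in \cite{GP} with the one found by Borodin \cite{Bor} for evolving Wigner matrices.

The only earlier argument for the two-parameter limit that we know is the one in \cite[Section 4]{GP}. It starts from the Poisson approximation at time zero proved in \cite{JP}. It estimates birth and death rates up to a family of stopping times, time-changes the counting processes into Poisson processes, and couples the result with halving chains. A further analysis of how pairs of nearby cycles can form is needed for the eigenvalues. Our proof of Theorem \ref{thm:main} needs none of these steps and quotes no result about random graphs. It consists of Lemma \ref{lem:tail} and Section \ref{sec:conv}. The discrepancy between the limits comes from the assertion in \cite[Sections 4.1 and 4.4]{GP} that all vertices of a surviving cycle are transported by $\sigma_s$. This is true of sinks and passages, but sources stay where they are.

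Several of our tools are borrowed. Counting short cycles by factorial moments goes back to Bollob\'as \cite{Bol} and Wormald \cite{Wor}; see \cite{LP} for words in random permutations. The passage from moments to total variation is a form of the usual inclusion--exclusion for point processes \cite[Section 5.4]{DVJ}. The clocks come from the order statistics property of the Yule process \cite{NR}. Long cycles are controlled by counting words with few runs, as in \cite{JP,GP}, and excluding tangles is standard \cite{Fri}. Bounding the probability that an event ever occurs by the time for which it persists is familiar from dynamical percolation and related models \cite{HPS,KLM}. What we add is the reduction to a static graph, the lifting argument of Lemma \ref{lem:lift}, and the behavior at sources.

\section{Properties of the limiting field}

Put an independent refresh path at each corner of a word $w$, and select one interval at each passage in all possible ways. The product measure in \eqref{eq:mu} is the mean measure of the resulting marked words. A selection can have a state other than $\Delta$ only if its intervals have a common point. We use two facts.
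\begin{enumerate}[(a)]
\item The nonempty intersections are exactly the intervals cut out by the superposition of the $b(w)$ Poisson processes at the passages. This superposition has rate $2b(w)$, so their mean number is $1+2b(w)S_0$.
\item Given all the cuts, the values of the paths on their intervals are independent $\Exp(1)$ variables.
\end{enumerate}

The field of \cite[Definition 3]{GP} is built as follows. Atoms with word $w\in\Ww'$ are born on the time axis $\rr$ at Poisson rate $2b(w)/h(w)$ and have independent $\Exp(2b(w))$ lifetimes. Each atom carries an independent \emph{halving chain} started at $w$. In this chain every cyclically adjacent pair of equal letters merges at rate one, every unequal pair kills the word at rate one, and a one-letter word is killed at rate one. The field at $(t,s)$ counts the atoms alive at time $s$ according to the position of their chains at $-t$. When $b(w)=0$ we read this definition as giving $\mathrm{Poisson}(1/h(w))$ permanent atoms, as \cite[Lemma 6]{GP} requires.

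\begin{lemma}\label{lem:ident}
The field just described has the law of $N^*$.
\end{lemma}

\begin{proof}
The representatives of a class $w$ have total weight $1/h(w)$ in \eqref{eq:mu}. The intervals of a Poisson process of rate $2b>0$ on $\rr$ begin at rate $2b$ and have $\Exp(2b)$ lengths. For $b=0$ there is a single interval. By (a), this gives the stated intensity of life spans, restricted to $[0,S_0]$. In the frozen field each corner has one value throughout the life span. By (b) and lack of memory, $u\mapsto\alpha(-u,s)$ is a halving chain, and it is the same for all $s$ in the life span.
\end{proof}

\begin{lemma}\label{lem:tail}
Let $A_{k,l}$ be the set of marked words of length $l$ whose state has length $k$ at some point of $R$. With $\beta=1-e^{-T_0}$,
\[
\mu(A_{k,l})\le(2d)^k\,l^k\,(1+2lS_0)\,\beta^{\,l-k}.
\]
In particular, almost surely only finitely many atoms contribute to $N_k$ on $R$.
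\end{lemma}

\begin{proof}
There are at most $l^k$ choices of the $k$ corners that are kept, and then at most $(2d)^k$ words. The other $l-k$ corners are passages with values below $T_0$. Apply (a) and (b).
\end{proof}

\subsection{Covariances and Gaussian limits}

This subsection is not needed for Theorems \ref{thm:main} and \ref{thm:eig}.

\begin{lemma}\label{lem:cov}
If $w\in\Ww'$ has length $k$, then $N_w(t,s)$ is Poisson with mean $1/h(w)$, and
\begin{equation}\label{eq:covN}
\Cov\big(N_w(t_1,s_1),N_w(t_2,s_2)\big)=\frac{e^{-k|t_1-t_2|}}{h(w)}\Big(\frac{pz}{1-z+pz}\Big)^k\Big(\frac{\sqrt\kappa}{z}\Big)^{k-b(w)}.
\end{equation}
The counts of different words of the same length are uncorrelated.
\end{lemma}

\begin{proof}
The covariance of two Poisson counts is the $\mu$-measure of the marked words counted in both. Let $t_1\ge t_2$, so that $p=e^{t_1}$, and suppose that both states of $\alpha$ have length $k$. The removed corners are passages, which have the same value at $s_1$ and $s_2$. So a corner removed at the first point is also removed at the second. As the lengths agree, the removed sets agree, and so do the states. This proves the last assertion.

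Let $\alpha$ have length $l$. By rotation invariance we may require its last corner to be kept, provided we replace the weight $1/(2l)$ by $1/(2k)$. Its word is then one of the $2k/h(w)$ representatives of $w$, with each letter repeated an arbitrary positive number of times. Two times $s_1,s_2$ lie in the same interval of a refresh path with probability $z$. Hence a removed passage contributes the factor $z(1-p)$, a kept passage $ze^{t_2}$, and a sink $e^{t_2}$. A source contributes $ze^{t_2}+(1-z)e^{t_1+t_2}$, or $e^{t_2}$ in the frozen field; in both cases this is $\kappa e^{t_2}$. Summing $k$ geometric series gives
\[
\frac1{h(w)}\,e^{kt_2}\,z^{b(w)}\,\kappa^{(k-b(w))/2}\,\big(1-z(1-p)\big)^{-k},
\]
which is \eqref{eq:covN}. Taking the two points equal gives the mean.
\end{proof}

\begin{rmk}\label{rmk:differ}
Let $d\ge2$, $w=\pi_1\pi_2^{-1}$, $t_1=t_2=t<0$ and $s_1\ne s_2$. The covariance for $N$ is then strictly smaller than the one for $N^*$. As $|s_1-s_2|\to\infty$ they tend to $e^{3t}$ and $e^{2t}$ respectively. This is the example from the introduction: for the double edge to be seen at two distant times, three clocks must exceed $-t$ rather than two.
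\end{rmk}

For tightness we use the following special case of the bracketing central limit theorem \cite[Theorem 2.11.9]{VW}. Let $Y_1,\dots,Y_m$ be i.i.d.\ copies of a random step function $Y$ on $R$, whose law may depend on $m$. Suppose that, for a constant $C$ independent of $m$,
\begin{equation}\label{eq:bracket}
\E\sup_R|Y|^3\le C,\qquad \E\sup_{x,y\in Q}|Y(x)-Y(y)|^2\le C\delta
\end{equation}
for every rectangle $Q\subseteq R$ with sides at most $\delta\le1$. (The bracketing numbers are then $O(\e^{-4})$.) Then $m^{-1/2}\sum_i(Y_i-\E Y_i)$ is asymptotically tight in the uniform norm as $m\to\infty$.

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
Summing over classes with weight $1/h(w)$ is the same as summing over $\Ww_k$ with weight $1/(2k)$. So $X_k$ is centered. All but a fraction $O(1/d)$ of the $(2d)^k$ words lie in $\Ww_k$, so \eqref{eq:covN} gives \eqref{eq:covU} in the limit. A joint cumulant of Poisson counts is the measure of an intersection. Hence a joint cumulant of values of $X_{k_1},\dots,X_{k_r}$ is $O(d^{\min_ik_i-\sum_ik_i/2})$. This tends to zero if $r\ge3$, or if $r=2$ and $k_1\ne k_2$. The finite-dimensional distributions therefore converge as claimed.

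Write $N_k$ as the sum of $m=(2d-1)^k$ independent copies of the field $Y$ built from the intensity $\mu/m$. By Lemma \ref{lem:tail}, $\sup_R Y$ is at most a Poisson variable of bounded mean. Now let $Q=I\times J$ have sides at most $\delta$, and suppose that the indicator of $|\alpha(t,s)|=k$ is not constant on $Q$. Then $\alpha\in A_{k,l}$ for some $l$. Moreover, either one of the $l$ refresh paths has a cut in $J$, or all profiles are constant and unbroken on $J$ and one has its value in $-I$. Repeat the count in Lemma \ref{lem:tail}. The factor $(1+2lS_0)\beta^{l-k}$ is replaced by at most $2l\delta(2+2lS_0)\beta^{l-k}$ in the first case, and by at most $l\delta\beta^{l-k-1}$ in the second. Summing over $l$, we find that the oscillation of $Y$ on $Q$ is at most a Poisson variable of mean $O(\delta)$, uniformly in $d$. Thus \eqref{eq:bracket} holds and $X_k$ is tight. The Gaussian limit is continuous because its covariance is Lipschitz on $R$.
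\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slow}]
Put $u=\max(u_1,u_2)$ and $v=|v_1-v_2|$. Then $p=\e e^u$, $z=e^{-\e v}$ and $z\le\kappa\le1$. Hence
\[
\frac{pz}{1-z+pz}=\Big(1+e^{-u}\,\frac{e^{\e v}-1}{\e}\Big)^{-1}\longrightarrow\frac1{1+ve^{-u}},\qquad 1\le\frac{\sqrt\kappa}z\le e^{\e v}.
\]
So the covariances converge. The same formulas show that an increment has variance $O(|u_1-u_2|+|v_1-v_2|)$ on compact sets, uniformly in small $\e$. The fields are Gaussian with variance $2k$, so Kolmogorov's criterion gives tightness.
\end{proof}

\section{Convergence of cycle counts}\label{sec:conv}

Since $M_T\to\infty$ in probability, it suffices to condition on $M_T=n$ and to prove convergence as $n$ and $T$ tend to infinity in an arbitrary way. We treat both models together, and $d,K,T_0,S_0$ are fixed. All we use about uniform permutations is that a consistent prescription of $m_i$ values of $\pi_i$, for each $i$, has probability
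\begin{equation}\label{eq:perm}
\prod_{i=1}^d\frac1{(n)_{m_i}}\le\frac1{(n)_m},\qquad m=\sum_im_i\le n.
\end{equation}

\subsection{Reduction to short cycles at dimension $T$}

A \emph{tangle} of size $l$ is a connected subgraph with $l$ vertices and more than $l$ edges. A \emph{lasso} of size $l$ is a non-backtracking walk $x_0,\dots,x_l$ whose first repeated vertex is $x_l$. It has $l$ vertices and $l$ distinct edges.

Call a vertex $x$ \emph{early} at time $s$ if $\min(\xi_x(s),\xi_x')<T_0$. In either model, only early vertices are deleted within $R$. For $T\ge T_0+1$, a vertex is early with probability at most $q:=1-e^{-2T_0}/4$. Call a lasso \emph{thin} if, for all but at most $K$ of the indices $0<i<l$, the vertex $x_i$ is early and lies between equal letters.

Let $\Ee_L$ be the event that, for all $s\le S_0$, the graph $G(T,s)$ has no thin lasso of size greater than $L$ and no tangle of size at most $2L$.

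\begin{lemma}\label{lem:good}
$\displaystyle\lim_{L\to\infty}\limsup_{n,T\to\infty}\P(\Ee_L^c)=0$.
\end{lemma}

\begin{proof}
At a fixed time $s$, the permutations $\sigma_s\pi_i$ are independent and uniform, and the clocks are i.i.d.\ and independent of them. By \eqref{eq:perm}, a tangle of a given size is present with probability $O(1/n)$, and the expected number of lassos with a given word is at most one. For a thin lasso of size $l$ there are at most $l^K$ choices of the exceptional indices, and then at most $(2d)^{K+1}$ words. So one is present with probability at most $(2d)^{K+1}l^Kq^{l-1-K}$.

Let $A(s)$ be either of these two events, for a given size $l$, and let $\theta$ be the first time it occurs. The tangle or thin lasso found at time $\theta$ persists until a transposition involves one of its $l$ vertices. By the strong Markov property, this takes longer than $1/l$ with probability at least $e^{-2}$. Therefore
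\[
\frac{e^{-2}}{l}\,\P(\theta\le S_0)\le\E\int_0^{S_0+1}1_{A(s)}\,ds=(S_0+1)\,\P(A(0)).
\]
Summing over $l$ gives $\P(\Ee_L^c)\le O_L(1/n)+C\sum_{l>L}l^{K+1}q^l$, where $C$ does not depend on $n$, $T$ or $L$.
\end{proof}

Fix $(t,s)\in R$. Suppose that a cycle of $G(T,s)$ has a vertex in $G(T+t,s)$, and that each of its deleted vertices lies between equal letters. Skipping the deleted vertices then gives a cycle of $G(T+t,s)$, which we call its \emph{contraction}.

\begin{lemma}\label{lem:lift}
On $\Ee_L$ the following holds for all $(t,s)\in R$. Every CNBW of length at most $K$ in $G(T+t,s)$ goes one or more times around a cycle. This cycle is the contraction of a unique cycle of $G(T,s)$, which has length at most $L$.
\end{lemma}

\begin{proof}
An edge of $G(T+t,s)$ stands for a directed path in $G(T,s)$ with a single label and with deleted interior vertices. Substitute these paths into the given CNBW. We obtain a CNBW $\gamma$ in $G(T,s)$, which we continue periodically. Started anywhere, $\gamma$ repeats a vertex within one period. The lasso traced up to that point is thin, so its size is at most $L$.

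Let $C$ be the cycle in one such lasso. If $\gamma$ uses an edge outside $C$, then it takes such an edge from a vertex of $C$. Follow the lasso that begins with this step until it first returns to $C$ or to itself. This adds $j$ edges and $j-1$ vertices to $C$, for some $j\le L$. The result is a tangle of size at most $2L$, which is excluded.

Thus $\gamma$ stays on $C$. Since it does not backtrack, it winds around $C$, and the given walk winds around the contraction of $C$. The substitution recovers $C$ from its contraction, which proves uniqueness.
\end{proof}

\subsection{The static graph}

The multigraph $H$ has $2n$ \emph{nodes}: an exit $x^+$ and an entrance $x^-$ for each $x\in[n]$. It has two kinds of edges.
\begin{enumerate}[(i)]
\item For each $x$ and $i$ there is an \emph{arc} $x^+\to\pi_i(x)^-$ labeled $\pi_i$.
\item There is one \emph{link} between $y^-$ and $x^+$ if $\sigma_s(y)=x$ for some $s\le S_0$. The link is \emph{open} at those times $s$.
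\end{enumerate}
The links open at time $s$ form a perfect matching. Collapsing each open link $y^-x^+$ to a vertex $x$, and erasing the other links, gives $G(T,s)$.

A \emph{circuit} is a simple cycle of the multigraph $H$, ignoring directions, with no two consecutive links. Its length is its number of arcs. Two successive arcs meet at a \emph{joint}, which is a single node or a link. Each joint has a type and a profile:
\begin{center}
\begin{tabular}{lll}
joint & type & profile\\ \hline
exit $x^+$ & source & $\xi_x(\cdot)$, or the constant $\xi'_x$ in the frozen model\\
entrance $y^-$ & sink & the constant $\xi_y$\\
link $y^-x^+$ & passage & $\xi_y$ when the link is open, and $\dagger$ otherwise.
\end{tabular}
\end{center}
We regard all nodes and links of $H$ as joints, whether or not they lie on a circuit. \emph{The joints and their profiles are independent of $\pi_1,\dots,\pi_d$.}

A circuit of length $k$ has $2k$ \emph{readings}, given by a first arc and a direction. Each reading gives a marked word. The word is cyclically reduced because two arcs at the same node have different labels. Choose a uniform reading independently for each circuit of length at most $L$, and let $\chi^n_L$ be the resulting point process of marked words.

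\begin{lemma}\label{lem:exact}
On $\Ee_L$, for all $(t,s)\in R$ and $|w|\le K$,
\[
C_w(T+t,s)=\#\{\alpha\in\chi_L^n:\alpha(t,s)=w\}.
\]
\end{lemma}

\begin{proof}
A cycle of $G(T,s)$ comes from a unique circuit whose links are all open at time $s$. Conversely, such a circuit of length $k\le L$ collapses to a closed walk with $k$ distinct edges. Its vertices are distinct, since otherwise it would form a tangle. So it is a cycle.

The profiles of the joints at time $s$ are the clocks in use at the vertices of this cycle. For the frozen model, note here that two different cycles of length at most $L$ through a vertex would form a tangle. Our cycle is thus the only shortest cycle through each of its vertices.

Hence $\alpha(t,s)$ is the word of the contraction when the links are open and the contraction exists, and it is $\Delta$ otherwise. Now apply Lemma \ref{lem:lift}.
\end{proof}

\subsection{Poisson convergence of the circuits}

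Let $\mu_L$ and $\chi_L$ be the restrictions of $\mu$ and $\chi$ to marked words of length at most $L$. The total mass $|\mu_L|$ is finite.

\begin{prop}\label{prop:poisson}
For every $L$, the process $\chi^n_L$ converges to $\chi_L$ in total variation.
\end{prop}

\begin{proof}
Below, $f$ denotes a measurable function with $|f|\le1$, and all limits are uniform in $f$.

\medskip
\noindent\textbf{Step 1. Joints.} Fix a sequence of $m$ types, with measures $\nu_1,\dots,\nu_m$ as in Definition \ref{def:limit}. We claim that
\begin{equation}\label{eq:joints}
n^{-m}\,\E\sum f(\phi_1,\dots,\phi_m)\longrightarrow\int f\,d(\nu_1\otimes\dots\otimes\nu_m).
\end{equation}
The sum is over $m$-tuples of node-disjoint joints of the given types, and the $\phi_i$ are their profiles.

First, the paths $\xi_1(\cdot),\dots,\xi_m(\cdot)$ can be coupled to equal $m$ independent refresh paths with probability $1-o(1)$. Indeed, the points of $[m]$ are transposed with points outside $[m]$ at the times of independent Poisson processes of rate $2(n-m)/(n-1)$, and this rate tends to $2$. At the $j$th such transposition, at most $j-1$ of the $n-m$ equally likely partners hold a clock that has already visited $[m]$. So, with probability $1-O(1/n)$, each of these transpositions brings in a new clock, and no transposition has both points in $[m]$. Different clocks are independent of each other and of $\sigma$, and their law tends to $\Exp(1)$ in total variation. This gives the coupling. In the frozen model we also couple $\xi'_1,\dots,\xi_m'$ with independent $\Exp(1)$ variables.

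Assign to each $x\in[n]$ the joints $x^+$ and $x^-$ and the links at $x^+$. Group the terms of \eqref{eq:joints} by the points $x_1,\dots,x_m$ to which the joints are assigned. A group has at most $\prod_i(1+Z_{x_i})$ terms, where $Z_x\sim\mathrm{Poisson}(2S_0)$ counts the transpositions involving $x$. By H\"older's inequality this product is bounded in $L^2$. The groups with a repeated point therefore contribute $O(1/n)$.

By symmetry, the other $(n)_m$ groups have the same expectation as the group $(1,\dots,m)$. When the coupling succeeds, the $m$ paths have no value in common, so disjointness is automatic. The profiles are then read from the refresh paths exactly as in Definition \ref{def:limit}. The corresponding sum for independent refresh paths is bounded in $L^2$, and its mean is the right side of \eqref{eq:joints}. Failure of the coupling contributes $o(1)$ by the Cauchy--Schwarz inequality. This proves \eqref{eq:joints}.

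\medskip
\noindent\textbf{Step 2. Factorial moments.} We claim that for each $r\ge1$,
\begin{equation}\label{eq:moments}
\E\sum f(\alpha_1,\dots,\alpha_r)\longrightarrow\int f\,d\mu_L^{\otimes r}.
\end{equation}
The sum is over $r$-tuples of distinct circuits of length at most $L$, and the $\alpha_i$ are their marked words. Averaging over the chosen readings, we may sum over all readings instead, with weight $1/(2k)$ for each circuit of length $k$. These are the weights in \eqref{eq:mu}.

Consider first node-disjoint circuits. Fix their words, of total length $m$. A tuple of readings with these words is the same as an $m$-tuple of disjoint joints of the prescribed types for which $m$ prescribed arcs are present. The prescription is consistent, because the joints are disjoint and the words are cyclically reduced. By \eqref{eq:perm}, its probability given $\sigma$ and the clocks depends only on $n$ and the words, and it is asymptotic to $n^{-m}$. By \eqref{eq:joints}, the disjoint tuples give the right side of \eqref{eq:moments} in the limit.

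Now let $U$ be a union of $r$ distinct circuits that are not disjoint. Suppose that $U$ has $m$ arcs and falls into $v$ components when the arcs are erased. Each component contains a joint of one of the circuits, so it carries at least two ends of arcs. Some node of $U$ has degree at least three. Its component carries at least three ends of arcs, because every node of $U$, and in particular every node linked to it, carries at least one. Hence $2m>2v$.

There are finitely many shapes for $U$ together with its $r$ circuits. Let $D$ be the largest number of links at a node of $H$. As $U$ has at most $2m$ nodes, the nodes and links of a given shape can be placed in $H$ in at most $(2n)^vD^{2m}$ ways. Given $\sigma$, the arcs are then present with probability $O(n^{-m})$. Each of the $2n$ nodes changes its partner at rate $2$. So, with $Z\sim\mathrm{Poisson}(2S_0)$,
\[
\E D^{2m}\le\big(\E D^{4m}\big)^{1/2}\le\big(2n\,\E(1+Z)^{4m}\big)^{1/2}=O(\sqrt n).
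\]
The overlapping tuples thus contribute $O(n^{v-m+1/2})=O(n^{-1/2})$, and \eqref{eq:moments} follows.

\medskip
\noindent\textbf{Step 3. Inclusion--exclusion.} Let $F$ be a measurable function of finite configurations with $|F|\le1$. Treating repeated points as distinct, put
\[
g(\zeta)=\sum_{\zeta'\subseteq\zeta}(-1)^{|\zeta|-|\zeta'|}F(\zeta'),\qquad
F_j(\eta)=\sum_{\zeta\subseteq\eta,\ |\zeta|<j}g(\zeta).
\]
Then $|g(\zeta)|\le2^{|\zeta|}$, and $F_j(\eta)=F(\eta)$ when $|\eta|<j$. When $|\eta|\ge j$, the inequality $\binom{|\eta|}r\le\binom{|\eta|}j\binom jr$ for $r<j$ gives
\[
|F(\eta)-F_j(\eta)|\le1+\sum_{r<j}2^r\binom{|\eta|}{r}\le3^j\binom{|\eta|}{j}.
\]
The $r$th factorial moment measure of $\chi_L$ is $\mu_L^{\otimes r}$. So \eqref{eq:moments} shows that $\E F_j(\chi_L^n)\to\E F_j(\chi_L)$ uniformly in $F$, and that $\E\binom{|\chi^n_L|}{j}\to|\mu_L|^j/j!$. Hence
\[
\limsup_{n,T\to\infty}\ \sup_F\big|\E F(\chi_L^n)-\E F(\chi_L)\big|\le\frac{2\,(3|\mu_L|)^j}{j!}.
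\]
Let $j\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

By Lemma \ref{lem:exact} and Definition \ref{def:limit}, the total variation distance between the two fields is at most
\[
\P(\Ee_L^c)+d_{\mathrm{TV}}(\chi_L^n,\chi_L)+\sum_{k\le K}\sum_{l>L}\mu(A_{k,l}).
\]
Let $n,T\to\infty$ and then $L\to\infty$. The three terms vanish by Lemma \ref{lem:good}, Proposition \ref{prop:poisson} and Lemma \ref{lem:tail}, respectively. Every coordinate is a step function, right-continuous in both variables, and so lies in the Skorokhod space. Weak convergence in the countable product follows from the convergence of each finite set of coordinates.\qed

\section{Linear eigenvalue statistics}\label{sec:eig}

Put $\Gamma_0=1$ and, for $k\ge1$,
\[
\Gamma_k=2T_k+\frac{2d-2}{(2d-1)^{k/2}}\,1_{\{k\text{ even}\}}.
\]
The constant $a_0(f)$ is the coefficient of $\Gamma_0$ when $f$ is expanded in this basis. We use the standard deterministic identity
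\begin{equation}\label{eq:trace}
\tr\Gamma_k(G)=(2d-1)^{-k/2}\,\mathrm{CNBW}_k(G),\qquad k\ge1.
\end{equation}
Here $G$ is the graph of any $d$ permutations, and $\mathrm{CNBW}_k(G)$ is its number of CNBWs of length $k$; see \cite[Section 5]{DJPP}. The two deductions below follow \cite{JP,GP}, with Lemma \ref{lem:lift} supplying the estimate they require.

\begin{proof}[Proof of Theorem \ref{thm:eig}]
Let $C_j=\sum_{|w|=j}C_w$. On $\Ee_L$, Lemma \ref{lem:lift} gives
\[
\mathrm{CNBW}_k(G(T+t,s))=\sum_{j\mid k}2j\,C_j(T+t,s)
\]
for all $k\le K$ and $(t,s)\in R$. With $\operatorname{mob}$ denoting the M\"obius function, set
\[
f_k=\frac1{2k}\sum_{j\mid k}\operatorname{mob}(k/j)\,(2d-1)^{j/2}\,\Gamma_j .
\]
By \eqref{eq:trace} and M\"obius inversion, $\tr f_k(G(T+t,s))=C_k(T+t,s)$ on $\Ee_L$. Lemma \ref{lem:good} and Theorem \ref{thm:main} prove the first assertion. The second follows because $1,f_1,f_2,\dots$ is a basis and $\tr1=0$.
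\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cheb}]
The preceding proof shows that
\[
2\tr T_k(G(\infty+t,s))=(2d-1)^{-k/2}\sum_{j\mid k}2jN_j(t,s).
\]
After centering, the right side is $\sum_{j\mid k}(2d-1)^{(j-k)/2}X_j(t,s)$. By Theorem \ref{thm:gauss} the terms with $j<k$ vanish as $d\to\infty$, and the remaining term converges to $U_k$, jointly in $k$.
\end{proof}

\end{document}
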